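\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the characteristic cycles of generalized Theta divisors}
\author{Claude}
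\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective complex curve of genus $g\geq2$, with canonical bundle $K$. The semistable bundles of rank $n$ and degree $n(g-1)$ which have a nonzero section define a hypersurface $\Theta$ in the moduli space $U(n,n(g-1))$, the generalized theta divisor. For $n=1$ it is the theta divisor of the Jacobian. In that case, and for $X$ not hyperelliptic, Bressler and Brylinski \cite{BB} proved that the Abel--Jacobi map is a small resolution of $\Theta$ and that the intersection complex of $\Theta$ has an irreducible characteristic cycle.

The hyperelliptic case in rank one is now understood through the work of Kr\"amer \cite{Kr} and of Budur and Doan \cite{BD}. Podelski \cite{Po} has adapted the method of \cite{BB} to certain degenerate bielliptic Prym varieties. In higher rank, Budur \cite{Bu} showed that $\Theta$ is a generic determinantal variety near any stable bundle with injective Petri map, so that irreducibility near such a point follows from \cite{BFL}. The Martens theorem of Asefi Nazarlou, Bajravani and Hitching \cite{ABH} gives, for $g\geq3$, the smallness of the natural resolution over the stable locus.

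In this paper we determine the characteristic cycle on the whole projective moduli space, singular points included, for every curve and every rank $n\geq2$. We also allow every degree $0<d\leq n(g-1)$, and keep the letter $\Theta$ for the locus of bundles with a section. We show (Theorem \ref{thm:main}) that in $U(n,d)$ the moduli space of stable pairs is always a small resolution of $\Theta$, and that the characteristic cycle is always irreducible. Thus the theorem of \cite{BB} holds in all ranks, and the hyperelliptic exception occurs only in rank one.

In Section \ref{sec:fixed} we fix the determinant $\Delta$. Irreducibility then fails in general, and we find all the extra components with their multiplicities (Theorem \ref{thm:fixed}). Each $n$-th root $L$ of $\Delta$ with $h^0(L)\geq n$ contributes one component. For $(n,\Delta)\neq(2,K)$ there are no others, and the multiplicity is the degree of the conormal variety of a generic determinantal variety, however special $X$ and $L$ may be. The case $(2,K)$, in which the roots are the $\Theta$-characteristics, has a formula of its own. We do not treat the loci of bundles with a prescribed larger number of sections.

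As in \cite{BB}, we bound the characteristic variety by means of the differential of a resolution. The Higgs fields of rank one which arise in this way are analogous to those in Hitchin's paper \cite{Hi}. At strictly semistable points we use Luna slices, as Laszlo does in \cite{La}, and we treat a function on the moduli space as a potential on the slice, as in Donaldson--Thomas theory \cite{DM}. Small resolutions of quiver moduli by a perturbation of the stability condition were constructed by Reineke \cite{Re}.

\section{Vector bundles and their sections}

\subsection{The locus $\Theta$}
Fix $n\geq1$ and $0<d\leq n(g-1)$, and put $\chi=d-n(g-1)\leq0$. The letter $M$ denotes one of two projective varieties:
\begin{itemize}
\item the moduli space $U(n,d)$ of semistable bundles of rank $n$ and degree $d$;
\item for $n\geq2$, the fiber $SU(n,\Delta)$ of $\det:U(n,d)\to\Pic^d(X)$ over $\Delta$.
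\end{itemize}
We have $\dim M=n^2(g-1)+1-\delta$, where $\delta=0$ in the first case and $\delta=g$ in the second. We represent points of $M$ by polystable bundles and set
\[
\Theta=\{E\in M\mid H^0(E)\neq0\}.
\]

Families of bundles are counted as stacks, that is, the dimension of the automorphism group is subtracted. The bundles of rank $r\geq1$ and given degree (respectively, determinant) form an irreducible stack of dimension $r^2(g-1)-\delta$. The extensions of a coherent sheaf $F''$ by a coherent sheaf $F'$ form a stack of dimension
\[
-\chi(F'',F')=\dim\Ext^1(F'',F')-\dim\Hom(F'',F').
\]

\subsection{Stable pairs}
A pair $(E,s)$ with $0\neq s\in H^0(E)$ will be called \emph{stable} if $E$ is semistable and no proper subbundle of the same slope contains $s$. This is stability in the sense of Bradlow for a small positive value of the parameter. For such a value every semistable pair is stable, and stable pairs have no automorphisms. They have a projective moduli space $N$ (see \cite{Th}, \cite{KN}), in which we fix the determinant if it is fixed in $M$. Forgetting $s$ gives a morphism
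\[
\phi:N\to\Theta\subset M .
\]
Its fiber over a stable bundle $E$ is $\bbP H^0(E)$. For $n=1$ it is the Abel--Jacobi map.

\subsection{Local structure}\label{ss:local}
Let $y\in M$ be represented by $E=\bigoplus E_i\otimes V_i$, with the $E_i$ stable and pairwise nonisomorphic. Put $G=\Aut E=\prod GL(V_i)$. Let $T$ be $H^1(\End E)$, or its traceless part if the determinant is fixed. Thus $T^*$ is the space $\Hom(E,E\otimes K)$ of Higgs fields, taken modulo scalar fields in the second case. We identify $H^1(E)^*$ with $\Hom(E,K)$.

By Luna's slice theorem (\cite{Lu1}, \cite{La}) there are an analytic neighborhood $\Omega$ of $0$ in $T$ and a $G$-equivariant family $(\cE_x)_{x\in\Omega}$ with $\cE_0=E$ such that $\Omega\git G$ is a neighborhood of $y$ in $M$, and $[\Omega/G]$ is the stack of semistable bundles over this neighborhood. We take $\Omega$ star-shaped and saturated for $T\to T\git G$. Closed orbits correspond to polystable bundles, and $x$ lies over $y$ if and only if $0\in\overline{Gx}$.

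Represent the cohomology of the family by an equivariant two-term complex of vector bundles. Since $G$ is reductive, after shrinking $\Omega$ we may split off an acyclic summand so that the differential vanishes at $0$. It is then an equivariant holomorphic map
\[
A:\Omega\to\Hom(H^0(E),H^1(E)),\qquad A(0)=0 .
\]
The derivative $dA(0)$ is the cup product. Its transpose is the Petri map
\[
\mu:H^0(E)\otimes\Hom(E,K)\to T^* .
\]

If $s$ and $t$ are nonzero, the Higgs field $s\otimes t$ has rank one. In particular it is not scalar when $n\geq2$, and so $\mu(s\otimes t)\neq0$ in all cases. Hence $\mu$ is a finite map on the cone of decomposable tensors. By compactness there is also a constant $c>0$ such that
\begin{equation}\label{eq:est}
\bigl|d_x\langle t,A(x)s\rangle\bigr|\geq c\,|s|\,|t|
\qquad\text{for $x$ near $0$.}
\end{equation}

Over $\Omega\git G$ the space $N$ is the quotient, by a free action of $G$, of the stable part of $\{(x,s)\mid A(x)s=0\}$. Each point of $\phi^{-1}(y)$ has representatives with $x$ arbitrarily small, and there $x\mapsto A(x)s$ is a submersion by \eqref{eq:est}. Therefore \emph{$N$ is smooth of pure dimension $\dim M+\chi-1$.}

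Suppose that $E$ is stable and is a smooth point of a subvariety $Z$ along which $h^0=k\geq1$ is constant. Then $A$ vanishes on $Z$, so the image of $\mu$ is conormal to $Z$. The decomposable tensors form a cone of dimension $2k-\chi-1$, and we get
\begin{equation}\label{eq:hopf}
\codim_M Z\geq\rk\mu\geq 2k-\chi-1 .
\end{equation}

\begin{lemma}\label{lem:unstable}
Let $E=E_0\oplus E'$ with both summands nonzero, and let $\lambda(\tau)=\id_{E_0}\oplus\,\tau\id_{E'}$. Suppose that $A(x)s=0$ and that $(x,s)$ has no component of positive weight for $\lambda$. Then the pair $(\cE_x,s)$ is not stable.
\end{lemma}

\begin{proof}
The section $s$ is fixed by $\lambda$, and $\lambda(\tau)x$ has a limit $x_0\in\Omega$ as $\tau\to\infty$. Pulling back $\cE$ gives a $\bbC^*$-equivariant bundle on $X\times\bbC$, that is, a filtration of $\cE_x$ with associated graded bundle $\cE_{x_0}$. The vectors $v$ for which $\lambda(\tau)v$ has a limit form a subbundle of $\cE_x$. It contains $s$ and specializes to the $\lambda$-invariant summand of $\cE_{x_0}$. That summand has rank $\rk E_0$, and it has slope $d/n$ because $\cE_{x_0}$ is semistable.
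\end{proof}

\subsection{The fibers of $\phi$}

\begin{lemma}\label{lem:fibers}
The space $N$ is not empty, and $\phi(N)=\Theta$. If $M=SU(n,\Delta)$ and $y=L^{\oplus n}\in\Theta$ for a line bundle $L$, then $2\dim\phi^{-1}(y)<\dim N$.
\end{lemma}

\begin{proof}
Let $(E'',s'')$ be a pair and $F$ a stable bundle, both of slope $d/n$. An extension of $E''$ by $F$ together with a lifting $s$ of $s''$ is the same thing as an extension of $E''/\cO s''$ by $F$. We have
\begin{equation}\label{eq:ext}
-\chi(E''/\cO s'',F)=\rk E''\,\rk F\,(g-1)+\chi(F)\geq\deg F>0,
\end{equation}
so there is a nonsplit one. If $(E'',s'')$ is stable, so is the resulting pair. Indeed, a subbundle of the same slope which contains $s$ maps onto $E''$ and meets $F$ in $F$ or in $0$, and in the second case it splits the extension. Given $E\in\Theta$, start from a stable summand which has a section and add the other summands one at a time. This shows that $\phi(N)=\Theta$.

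In $U(n,d)$ there is a stable bundle with a section. This is clear for $n=1$. For $n\geq2$ it is proved in \cite{BGN} when $0<d\leq n$, and one twists by an effective divisor in general. For $n\geq2$, the estimate \eqref{eq:est} for fixed determinant shows that $\det\circ\,\phi$ is a submersion from the space of pairs over $U(n,d)$ to $\Pic^d(X)$. It is proper, hence surjective. So $N\neq\emptyset$ in all cases.

A stable pair over $L^{\oplus n}$ is obtained from a pair $(L,s'')$ by $n-1$ extensions as above, with $F=L$. Put $h=h^0(L)$. Using \eqref{eq:ext} and subtracting $\dim\Aut L=1$ at each step, we find
\[
\dim\phi^{-1}(y)\leq h-1+\sum_{j=1}^{n-1}\bigl(j(g-1)+\chi(L)-1\bigr).
\]
Since $\dim N=(n^2-1)(g-1)+n\chi(L)-1$, this gives
\[
\dim N-2\dim\phi^{-1}(y)\geq(n-1)(g+1)-(n-2)\chi(L)-2h+1 .
\]
The right side is positive, because $\chi(L)\leq0$ and $2h\leq g+1$ by Clifford's theorem.
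\end{proof}

\section{The characteristic cycle of the intersection complex}

\subsection{Critical subvarieties}
Embed $M$ in a projective space $P$. For an irreducible closed subvariety $Z\subset M$, let $\Lambda_Z\subset T^*P$ be the closure of the conormal bundle of its smooth part, and let $\IC_Z$ be its perverse intersection complex with rational coefficients. The characteristic cycle $\CC$ of a perverse sheaf on $M$ is a sum of cycles $\Lambda_Z$ with nonnegative coefficients, and these do not depend on the embedding.

Put $\cK=R\phi_*\bbQ_N[\dim N]$. Let $C(\phi)\subset T^*P$ be the set of covectors $df(y)$ such that $f\circ\phi$ has a critical point on $\phi^{-1}(y)$. It is closed, conic and isotropic. We call $Z$ \emph{critical} if $\Lambda_Z\subset C(\phi)$.

Kashiwara's estimate for proper direct images \cite[Proposition 5.4.4]{KS} says that the characteristic variety of $\cK$ lies in $C(\phi)$. By the decomposition theorem \cite{BBD}, $\cK$ is a sum of shifted simple perverse sheaves. So if $\Lambda_Z$ occurs in the characteristic cycle of one of these summands, then $Z$ is critical. In particular their supports are critical.

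Let $f$ be holomorphic near $y$ in $P$. We write $f$ also for its pullback to $\Omega$, and introduce the $G$-invariant function
\[
\Phi_f(x,s,t)=f(x)-\langle t,A(x)s\rangle
\]
on $\Omega\times H^0(E)\times\Hom(E,K)$. By the rule of Lagrange multipliers, a point $(x,s)$ of $\phi^{-1}(y)$ is critical for $f\circ\phi$ if and only if $(x,s,t)$ is critical for $\Phi_f$ for some $t$. In particular, \emph{if $E\in\Theta$ is stable, a covector at $E$ lies in $C(\phi)$ if and only if its restriction to $T$ has the form $\mu(s\otimes t)$.}

\begin{lemma}\label{lem:limit}
Let $(x,s,t)$ be a critical point of $\Phi_f$ with $x$ over $y$. Then the closure of its $G$-orbit contains a point $(0,s_0,t_0)$ with $\mu(s_0\otimes t_0)=df(0)$. If $df(0)=0$, it contains $(0,0,0)$.
\end{lemma}

\begin{proof}
Choose points $(x_k,s_k,t_k)$ in the orbit with $x_k\to0$. They satisfy $df(x_k)=d_x\langle t_k,A(x_k)s_k\rangle$, so $c|s_k||t_k|\leq|df(x_k)|$ by \eqref{eq:est}. The scalars in $G$ fix $x$ and act on $s$ and $t$ with opposite weights. Using them we arrange that $|s_k|=|t_k|$, or that both tend to $0$ if one of $s,t$ is zero. Now pass to a convergent subsequence.
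\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $M=U(n,d)$ with $0<d\leq n(g-1)$. Suppose that $n\geq2$ and $X$ is arbitrary, or that $n=1$ and $X$ is not hyperelliptic. Then $\Theta$ is irreducible, $\phi:N\to\Theta$ is a small resolution, and
\[
\CC(\IC_\Theta)=\Lambda_\Theta .
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:stable} and \ref{prop:ss} below, there is at most one critical subvariety, and it meets the stable locus.

Let $Z$ be the image of a connected component of $N$. It is critical, because a function which vanishes on $Z$ pulls back to zero on that component. Let $k$ be the value of $h^0$ at a general point of $Z$. The fiber of $\phi$ there is $\bbP^{k-1}$, so $\codim_MZ=k-\chi$, and \eqref{eq:hopf} forces $k=1$. All components of $N$ have the same image, which is $\Theta$ by Lemma \ref{lem:fibers}. Hence $N$ and $\Theta$ are irreducible and $\phi$ is birational.

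Every simple summand of $\cK$ has support $\Theta$, so $\cK=\IC_\Theta$. A fiber of dimension $r$ has nonzero cohomology in degree $2r$. The support condition for $\IC_\Theta$ therefore shows that, for $r>0$, such fibers occur in codimension greater than $2r$ in $\Theta$. Thus $\phi$ is small. Finally, $\Lambda_\Theta$ is the only possible component of $\CC(\IC_\Theta)$, and its multiplicity, computed at a smooth point, is one.
\end{proof}

The equality of cycles says that the stalkwise Euler characteristic of $R\phi_*\bbQ_N$ is the local Euler obstruction of $\Theta$. So we obtain the following.

\begin{cor}
Under the same hypotheses $IH^\bullet(\Theta;\bbQ)\cong H^\bullet(N;\bbQ)$, and the local Euler obstruction of $\Theta$ at any point $y$ is the Euler characteristic of $\phi^{-1}(y)$. At a stable bundle $E$ it equals $h^0(E)$.
\end{cor}

The Betti numbers of moduli spaces of pairs are computed in \cite{Th} and \cite{MR}. The last assertion of the corollary was proved in \cite{Bu} for bundles with injective Petri map.

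In the rest of this section the determinant may be fixed or not.

\subsection{Stable bundles}

\begin{prop}\label{prop:stable}
Suppose that $n\geq2$ or that $X$ is not hyperelliptic. If $M\neq SU(2,K)$, at most one critical subvariety meets the stable locus. If $M=SU(2,K)$, at most two do.
\end{prop}

\begin{proof}
Such a subvariety lies in $\Theta$, and $\Theta\neq M$ because $\dim N<\dim M$. Its nonzero conormal vectors in the cotangent bundle of the stable locus form a variety of dimension $\dim M$, and all of them have the form $\mu(s\otimes t)$. So it suffices to divide the stack of triples
\[
\cO\xrightarrow{\ s\ }E\xrightarrow{\ t\ }K,\qquad s\neq0,\quad t\neq0,
\]
into countably many families of dimension at most $\dim M$, and to count the irreducible ones of dimension exactly $\dim M$. Note that a triple with $E$ stable has no automorphisms.

Put $\omega=ts\in H^0(K)$. Let $D_1$ and $D_2$ be the divisors of zeros of $s$ and $t$, of degrees $a$ and $b$.

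If $n=1$, a triple is given by $\omega\neq0$ and a divisor $D_1\leq\divis\omega$ of degree $d$. The space of triples is finite over $H^0(K)\setminus\{0\}$. The monodromy of a general hyperplane section of the canonical curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}, so only one component has dimension $g$. From now on $n\geq2$.

\emph{Triples with $\omega\neq0$.} The bundle $F=\ker t$ has rank $n-1$, and $E$ is an extension of $K(-D_2)$ by $F$ with a lifting of $\omega$. This is the same as an extension of the torsion sheaf $K(-D_2)/\cO\omega$ by $F$. These extensions form a vector space of dimension $(n-1)(2g-2-b)$. The pairs $(\omega,D_2)$ depend on $g$ parameters. The total is
\[
g+(n-1)^2(g-1)-\delta+(n-1)(2g-2-b)=\dim M-(n-1)b .
\]
It reaches $\dim M$ only for $b=0$. That family is a vector bundle over the product of $H^0(K)\setminus\{0\}$ with the stack of bundles $F$, so it is irreducible.

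\emph{Triples with $\omega=0$.} Now $E$ has a filtration with successive quotients $L_1=\cO(D_1)$, a bundle $F'$ of rank $n-2$, and $L_2=K(-D_2)$. For given quotients the filtered bundles form a stack of dimension
\[
-\chi(F',L_1)-\chi(L_2,F')-\chi(L_2,L_1)=(4n-5)(g-1)-(n-1)(a+b).
\]
Unless $n=2$ and the determinant is fixed, $(D_1,D_2,F')$ depends on $a+b+(n-2)^2(g-1)-\delta$ parameters. The total is then
\[
\dim M-g-(n-2)(a+b)<\dim M .
\]
For $M=SU(2,\Delta)$ the total is
\[
\dim M-(a+b)+\dim\{(D_1,D_2)\mid K(D_1-D_2)\cong\Delta\}.
\]
The map $(D_1,D_2)\mapsto K(D_1-D_2)$ is not constant if $a+b>0$. So the total is less than $\dim M$ unless $a=b=0$ and $\Delta=K$. In that case we get one more irreducible family, parametrized by $\Ext^1(K,\cO)$.
\end{proof}

\subsection{Strictly semistable bundles}

\begin{prop}\label{prop:ss}
Let $Z$ be a critical subvariety which contains no stable bundle. Then $M=SU(n,\Delta)$ and $Z$ is a point $L^{\oplus n}$, where $L$ is a line bundle with $L^{\otimes n}\cong\Delta$.
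\end{prop}

\begin{proof}
Choose a smooth point $y$ of $Z$ near which $\dim\Aut$ and $h^0$ are constant on $Z$, and use the notation of \ref{ss:local}. The fixed locus $\Omega^G$ embeds in $\Omega\git G$. A point of $Z$ near $y$ corresponds to a closed orbit whose stabilizer has the dimension of the connected group $G$. Hence $Z\subset\Omega^G$ near $y$.

\emph{Case 1: $Z=\Omega^G$ near $y$.} Then $h^0$ is constant on $\Omega^G$ near $0$, so $A$ vanishes there and the image of $\mu$ annihilates $T^G$. Since $y\in\Theta$, some $E_i$ has a section $s\neq0$. Since $\chi(E_i)\leq0$, there is also a nonzero $t:E_i\to K$. The Higgs field $(s\otimes t)\otimes\id_{V_i}$ is $G$-invariant and its class lies in the image of $\mu$. An invariant covector which annihilates $T^G$ is zero. So the determinant is fixed and this field is scalar. This means that $E=E_i\otimes V_i$ with $E_i$ of rank one. Then $T^G=0$, and $Z$ is as stated.

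\emph{Case 2: $\dim Z<\dim T^G$.} We derive a contradiction. Choose $f$ vanishing on $Z$ such that the invariant covector $\eta=df(0)\in T^*$ is nonzero. Let $\mathcal Q$ be the space of $G$-invariant quadratic forms on $T/T^G$. Each $q\in\mathcal Q$ is a function on $\Omega\git G$ which vanishes on $Z$, and we extend it to a neighborhood of $y$ in $P$. Then $d(f+q)(y)$ belongs to $\Lambda_Z$, while the differential of $f+q$ at $0\in\Omega$ is still $\eta$. We show that $d(f+q)(y)\notin C(\phi)$ for general $q$.

There are finitely many tensors $s_0\otimes t_0$ with $\mu(s_0\otimes t_0)=\eta$. Each determines $(s_0,t_0)$ up to the scalars in $G$. By Lemma \ref{lem:limit} it is enough to prove the following for each of them: \emph{for $q$ in a nonempty Zariski open subset of $\mathcal Q$, no critical point of $\Phi_{f+q}$ near $(0,s_0,t_0)$ defines a stable pair.}

The Higgs field $s_0\otimes t_0$ commutes with $G$, since $\eta$ is invariant and so are the scalar fields. It therefore has the form $\sum\theta_i\otimes\id_{V_i}$. Its rank is one, so only one term occurs, say for $i=0$, and $\dim V_0=1$. Thus
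\[
E=E_0\oplus E',\qquad s_0\in H^0(E_0),\qquad t_0\in\Hom(E_0,K),
\]
where $E'=\bigoplus_{i\neq0}E_i\otimes V_i$ is nonzero because $E$ is not stable.

The group $\lambda$ of Lemma \ref{lem:unstable} fixes $(0,s_0,t_0)$ and acts with weights $1,0,-1$. The coordinates of weight $1$ and $-1$ are, respectively,
\begin{align*}
(x_+,s')&\in\Ext^1(E_0,E')\oplus H^0(E'),\\
(x_-,t')&\in\Ext^1(E',E_0)\oplus\Hom(E',K).
\end{align*}
In the Taylor expansion of $\Phi_{f+q}$ at $(0,s_0,t_0)$, the term which is bilinear in these two groups of coordinates is
\begin{equation}\label{eq:hess}
(\beta_0+\beta_q)(x_+,x_-)-\langle t',x_+\cup s_0\rangle-\langle t_0,x_-\cup s'\rangle .
\end{equation}
Here $\beta_0$ does not depend on $q$, and $\beta_q$ runs through all $G$-invariant pairings of $\Ext^1(E_0,E')$ with $\Ext^1(E',E_0)$ as $q$ varies.

We claim that for general $q$ the pairing \eqref{eq:hess} has no kernel in the variables $(x_+,s')$. Put
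\begin{align*}
J_+&=\{x_+\mid x_+\cup s_0=0\},\\
J_-&=\{x_-\mid\langle t_0,x_-\cup s'\rangle=0\text{ for all }s'\}.
\end{align*}
These spaces decompose as $\bigoplus J_{+,i}\otimes V_i$ and $\bigoplus J_{-,i}\otimes V_i^*$. Both $\Ext^1(E_0,E_i)$ and $\Ext^1(E_i,E_0)$ have dimension $r_i=\rk E_0\,\rk E_i\,(g-1)$. The map $\cup\,s_0:\Ext^1(E_0,E_i)\to H^1(E_i)$ is onto, because its transpose $t'\mapsto s_0\otimes t'$ is injective. Hence
\[
\dim J_{+,i}=r_i-h^1(E_i)\leq r_i-h^0(E_i)\leq\dim J_{-,i}.
\]
So some $\beta_q$ induces an injection $J_+\to J_-^*$. The same holds for $\beta_0+\beta_q$ when $q$ is replaced by a large multiple, and therefore for general $q$.

Take such a $q$, and let $(x_+,s')$ be in the kernel of \eqref{eq:hess}. Pairing with all $t'$ gives $x_+\in J_+$. Pairing with $J_-$ then gives $x_+=0$. Pairing with all $x_-$ gives $s'\otimes t_0=0$, so $s'=0$. This proves the claim.

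The partial derivatives of $\Phi_{f+q}$ with respect to $(x_-,t')$ have the same weight as the coordinates $(x_+,s')$, so they lie in the ideal generated by these coordinates. They can thus be written as $B(x,s,t)\cdot(x_+,s')$ for a holomorphic matrix $B$. The value $B(0,s_0,t_0)$ is given by \eqref{eq:hess} and is injective. Hence every nearby critical point has $x_+=0$ and $s'=0$. By Lemma \ref{lem:unstable} it does not define a stable pair.
\end{proof}

\section{Bundles with fixed determinant}\label{sec:fixed}

In this section $n\geq2$ and $M=SU(n,\Delta)$. For a line bundle $L$ with $L^{\otimes n}\cong\Delta$ we write $\Lambda_L$ for the cotangent space of $P$ at the point $L^{\oplus n}$.

\subsection{The characteristic cycle}
If $Y$ is an irreducible cone in a vector space $R$, its conormal variety $\Lambda_Y$ is a cone in $R\oplus R^*$, and so has a degree. We need two such degrees.
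\begin{itemize}
\item For $n\leq h\leq h'$, let $e_n(h,h')$ be the degree of $\Lambda_Y$, where $Y$ is the variety of $h\times h'$ matrices of rank at most $n$.
\item For $h\geq2$, let $e'(h)$ be the degree of $\Lambda_{Y'}$, where $Y'$ is the variety of matrices of rank at most $2$ in the space of skew $h\times h$ matrices.
\end{itemize}
These are positive integers. We put $e_n(h,h')=0$ for $h<n$ and $e'(h)=0$ for $h<2$. For example, $e_n(n,h')=1$ and $e'(2)=e'(3)=1$. Being sums of polar degrees, these numbers are the generic Euclidean distance degrees of \cite{DHOST}.

\begin{thm}\label{thm:fixed}
Let $X$ be any curve of genus $g\geq2$, let $n\geq2$, and let $0<\deg\Delta\leq n(g-1)$. Then $\Theta\subset SU(n,\Delta)$ is irreducible and $\phi$ is a resolution of it.
\begin{enumerate}
\item If $(n,\Delta)\neq(2,K)$, then $\phi$ is small and
\[
\CC(\IC_\Theta)=\Lambda_\Theta+\sum_{L^{\otimes n}\cong\Delta}e_n\bigl(h^0(L),h^1(L)\bigr)\,\Lambda_L .
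\]
This cycle is irreducible if and only if $h^0(L)<n$ for every $n$-th root $L$ of $\Delta$.
\item If $(n,\Delta)=(2,K)$ and $g\geq3$, then, with $h_L=h^0(L)$,
\[
\CC(\IC_\Theta)=\Lambda_\Theta+\Lambda_{\Theta'}+\sum_{L^{\otimes2}\cong K}\frac{e_2(h_L,h_L)+e'(h_L)}{2}\,\Lambda_L .
\]
Here $\Theta'$ is an irreducible subvariety of codimension $3$ in $M$, defined in \ref{ss:theta}, whose general point is a stable bundle with $h^0=2$.
\end{enumerate}
\end{thm}

In the one remaining case, $g=2$ and $(n,\Delta)=(2,K)$, the locus $\Theta$ is a plane in $M=\bbP^3$ \cite{NR}.

\begin{proof}
By Lemma \ref{lem:fibers} no component of $N$ maps to a point $L^{\oplus n}$. So by Proposition \ref{prop:ss} the image of each component meets the stable locus. As in the proof of Theorem \ref{thm:main}, it has $h^0=1$ at its general point.

By Proposition \ref{prop:stable} only one critical subvariety has these properties. To see this for $M=SU(2,K)$, identify $\Hom(E,K)$ with $H^0(E)$ by the wedge product. In the family with $\omega\neq0$ the sections $s$ and $t$ are independent, so $h^0\geq2$ there, and only the other family remains. Hence $\Theta$ is irreducible and $\phi$ is birational.

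The complex $\cK$ is self-dual. A summand supported at a point $y=L^{\oplus n}$ would therefore give $H^j(\phi^{-1}(y);\bbQ)\neq0$ for some $j\geq\dim N$, which Lemma \ref{lem:fibers} excludes.

In case (1) it follows, as before, that $\cK=\IC_\Theta$ and that $\phi$ is small. The only possible components of its characteristic cycle are $\Lambda_\Theta$ and the $\Lambda_L$. The multiplicities are given by Proposition \ref{prop:mult} below. Case (2) is completed in \ref{ss:theta}.
\end{proof}

\subsection{Roots of the determinant}\label{ss:roots}
For a germ of a function $f$ on a complex manifold of dimension $m$, put
\[
\nu(f)=(-1)^m\bigl(1-\chi_{\mathrm{top}}(\text{Milnor fiber of }f)\bigr).
\]
It is zero at a noncritical point. Adding a nondegenerate quadratic form in new variables does not change it. Pulling back by a submersion of relative dimension $r$ multiplies it by $(-1)^r$.

We use the index formula for vanishing cycles (\cite{Gi}, \cite{Sa}), combined with proper base change, in the following form. Let $\psi:S\to S'$ be a proper morphism of smooth varieties, and let $f$ be holomorphic near $y\in S'$. Suppose that, near $y$, the graph of $df$ meets the characteristic variety of $R\psi_*\bbQ$ at most in $df(y)$. Then the local intersection number there is
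\begin{equation}\label{eq:index}
\operatorname{graph}(df)\cdot\CC\bigl(R\psi_*\bbQ[\dim S]\bigr)=\int_{\psi^{-1}(y)}\nu(f\circ\psi),
\end{equation}
where the integral is taken with respect to the Euler characteristic.

\begin{prop}\label{prop:mult}
For all $(n,\Delta)$, including $(2,K)$, the multiplicity of $\Lambda_L$ in $\CC(\cK)$ is $e_n(h^0(L),h^1(L))$. If $h^0(L)<n$, the point $L^{\oplus n}$ is not critical.
\end{prop}

\begin{proof}
Let $y$ be the point $E=L\otimes V$, where $V=\bbC^n$. Then $G=GL(V)$, $T=H^1(\cO)\otimes\mathfrak{sl}(V)$ and $T^G=0$. Put
\[
H=H^0(L),\qquad H'=H^0(K\otimes L^{-1}),\qquad R=H\otimes H',
\]
and let $h\leq h'$ be the dimensions of $H$ and $H'$. Write $s=(s_1,\dots,s_n)$ and $t=(t_1,\dots,t_n)$, with $s_a\in H$ and $t_a\in H'$. By the first fundamental theorem of invariant theory, the quotient of the space of pairs $(s,t)$ by $G$ is the variety $Y\subset R$ of tensors of rank at most $n$. The quotient map is $z=\sum s_a\otimes t_a$.

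Take $f$ with $f(y)=0$ and $df(y)$ general in $T_y^*P$. By \eqref{eq:index} the multiplicity in question is $\int_{\phi^{-1}(y)}\nu(f\circ\phi)$. On $\Omega$ we have $f=q+O(|x|^3)$, where $q$ is an invariant quadratic form. Such a form is the product of an element of $\Sym^2H^0(K)$ with the trace form. As there are no linear invariants, $df(y)\mapsto q$ is a well defined linear surjection. So $q$ is general, and in particular nondegenerate.

\emph{Step 1: elimination of $x$.} Near the origin the equation $\partial_x\Phi_f=0$ has a unique solution $x=\xi(s,t)$, and $\xi(s,0)=0$. Put
\[
w(s,t)=\Phi_f(\xi(s,t),s,t).
\]
By uniqueness, the terms of the Taylor series of $\xi$ are $G$-equivariant and those of $w$ are invariant. So $w$ is a holomorphic function of $z\in Y$ \cite{Lu2}.

Up to a nonzero constant and terms of order at least six in $(s,t)$, the function $w$ is the value of the dual form of $q$ on $\mu(s\otimes t)$. Now $\mu(s\otimes t)$ is the traceless part $\theta$ of the matrix of $1$-forms $(s_at_b)$. Regard $z$ as the section $z(p,p')=\sum s_a(p)t_a(p')$ on $X\times X$. Then $\operatorname{tr}\bigl(\theta(p)\theta(p')\bigr)$ equals
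\[
\Psi(z)=z(p,p')\,z(p',p)-\frac1n\,z(p,p)\,z(p',p').
\]
This formula defines a quadratic map $\Psi:R\to\Sym^2H^0(K)$. Hence $w$ extends to a neighborhood of $0$ in $R$ in the form
\[
w=Q(z)+O(|z|^3),\qquad Q=\gamma\circ\Psi,
\]
where $\gamma$ is a general linear form on $\Sym^2H^0(K)$.

\emph{Step 2: the critical points over $y$.} Let $(x,s,t)$ be a critical point of $\Phi_f$ with $x$ over $y$ and $(x,s)$ stable. By Lemma \ref{lem:limit} its orbit approaches the origin. So $z=0$, and we may assume that the point is small and that $x=\xi(s,t)$.

Choose the basis of $V$ so that $s_1,\dots,s_r$ are independent and the other $s_a$ vanish. Then $z=0$ gives $t_1=\dots=t_r=0$. Suppose that $r<n$, and let $\lambda$ scale the last $n-r$ coordinates of $V$. Then $(s,t)$ has no component of positive weight, and by equivariance neither has $x$. This contradicts Lemma \ref{lem:unstable}. Hence $r=n$, $t=0$ and $x=0$.

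Conversely, every $(0,s,0)$ with independent $s_a$ is critical. It defines a stable pair, because the subbundles of $L\otimes V$ of the same slope come from subspaces of $V$. So the critical points of $f\circ\phi$ over $y$ form the Grassmannian $\Gamma$ of $n$-planes in $H$. If $h<n$ it is empty and we are done. Assume that $h\geq n$.

\emph{Step 3: comparison with $Y$.} Let $\widetilde Y$ be the quotient by $G$ of the set of $(s,t)$ with independent $s_a$. The map $\rho:\widetilde Y\to Y$ is the usual resolution by a vector bundle over $\Gamma$, and $\rho^{-1}(0)=\Gamma$. It is small because $h\leq h'$. The intersection complex of a Schubert variety in a Grassmannian has an irreducible characteristic cycle \cite{BFL}, and $Y$ is open in such a variety. Thus $\CC(R\rho_*\bbQ[\dim Y])=\Lambda_Y$.

Represent a point of $\Gamma$ by a small $s$, and consider the germ of $\Phi_f$ at $(0,s,0)$. By the Morse lemma with parameters, it is the sum of $w$ and a nondegenerate quadratic form in new variables.

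On the other hand, take $\alpha=A(x)s$ as part of a system of coordinates on the space of $(x,s)$, and write $f=f|_{\alpha=0}+\langle\ell,\alpha\rangle$ with $\ell$ holomorphic. Then
\[
\Phi_f=f|_{\alpha=0}-\langle t-\ell,\alpha\rangle ,
\]
and the second term is again a nondegenerate quadratic form in new variables.

The functions $w$ and $f|_{\alpha=0}$ are the pullbacks of $w\circ\rho$ and $f\circ\phi$ to principal $G$-bundles. Therefore $\nu(f\circ\phi)=\nu(w\circ\rho)$ at every point of $\Gamma$. By \eqref{eq:index} for $\rho$, the multiplicity we seek is the intersection number of $\operatorname{graph}(dw)$ with $\Lambda_Y$ at the origin, provided that this intersection is isolated.

The tangent space of $\operatorname{graph}(dw)$ at the origin is $\operatorname{graph}(dQ)$. By Lemma \ref{lem:bertini} below it meets the cone $\Lambda_Y$ only at the origin. So the intersection is isolated, and the intersection number is the multiplicity of the cone at its vertex, which is its degree $e_n(h,h')$.
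\end{proof}

\begin{lemma}\label{lem:bertini}
We have $\Psi(z)\neq0$ for every nonzero $z\in R$. For general $\gamma$ the graph of $dQ$ meets $\Lambda_Y$ only at the origin. If $H'=H$, the same holds for the restriction of $Q$ to $\bigwedge^2H$ and the cone $\Lambda_{Y'}$.
\end{lemma}

\begin{proof}
Suppose that $\Psi(z)=0$. Restriction to the diagonal gives $(1-\frac1n)z(p,p)^2=0$, so $z(p,p)=0$. Then $z(p,p')z(p',p)=0$ on the irreducible surface $X\times X$, and so $z=0$.

The quadrics $\gamma\circ\Psi$ thus form a linear system without base points on $\bbP(R)$. By Bertini's theorem a general one is transverse to each stratum of tensors of given rank. Let $(z,dQ(z))\in\Lambda_Y$ with $z\neq0$. Since $Y$ is invariant under $GL(H)\times GL(H')$, the covector $dQ(z)$ is conormal to the orbit of $z$, which is its stratum. In particular $2Q(z)=\langle dQ(z),z\rangle=0$, and transversality fails at $z$. The skew case is identical, with the group $GL(H)$.
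\end{proof}

The lemma requires nothing of the Petri map of $L$. This is why the multiplicity depends only on $h^0(L)$ and $h^1(L)$.

\subsection{$\Theta$-characteristics}\label{ss:theta}
Let $M=SU(2,K)$ and $g\geq3$. We regard $t$ as a second section of $E$, so that $\omega=t\wedge s$. Consider the irreducible family of triples with $\omega\neq0$ and $b=0$ in the proof of Proposition \ref{prop:stable}. Let $\Theta'$ be the closure in $M$ of the set of stable bundles which occur in it.

\begin{lemma}\label{lem:two}
The variety $\Theta'$ is not empty and has codimension $3$ in $M$. At its general point $h^0=2$. Moreover $\cK=\IC_\Theta\oplus\IC_{\Theta'}$ and, modulo the cycles $\Lambda_L$,
\[
\CC(\IC_\Theta)\equiv\Lambda_\Theta+\Lambda_{\Theta'},\qquad\CC(\IC_{\Theta'})\equiv\Lambda_{\Theta'} .
\]
\end{lemma}

\begin{proof}
For a general member of the family, $(s,t):\cO^2\to E$ is an elementary modification at the $2g-2$ simple zeros of $\omega$. It is given by a general point of $\bbP^1$ at each zero.

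A line subbundle of $E$ meets $\cO^2$ in a subbundle of some degree $-j\leq0$, which defines a map $X\to\bbP^1$ of degree $j$. If the subbundle of $E$ has degree at least $g-1$, this map takes the chosen value at $g-1+j$ or more of the zeros, and so $j\leq g-1$. The pullback of the tangent bundle of $\bbP^1$ has degree $2j$, so by Clifford's theorem maps of degree $j$ depend on at most $j+1$ parameters. Since $j+1<g-1+j$, the general $E$ is stable.

Let $D$ be a general effective divisor of degree $g-1$. Then $\cO(D)$ and $K(-D)$ each have one section, $\sigma_1$ and $\sigma_2$, and these have no common zero. The bundle $\cO(D)\oplus K(-D)$, with $s=(\sigma_1,0)$ and $t=(\sigma_1,\sigma_2)$, belongs to the family. By semicontinuity the general member has $h^0=2$.

The family has dimension $\dim M$, and the triples on a given bundle with $h^0=2$ depend on three parameters. So $\codim_M\Theta'\leq3$. By \eqref{eq:hopf} we get $\codim_M\Theta'=\rk\mu=3$ at a general point of $\Theta'$. The kernel of $\mu$ there is spanned by a tensor of rank two. Hence, on a three-dimensional normal slice, $\det A$ has a nondegenerate quadratic part.

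Transversally to $\Theta'$, therefore, $\Theta$ is a surface with an ordinary double point, and $\phi$ is its resolution with exceptional curve $\bbP^1$. This gives the summand $\IC_{\Theta'}$ of $\cK$. There are no further summands, by Propositions \ref{prop:stable} and \ref{prop:ss} and the first part of the proof of Theorem \ref{thm:fixed}. The double point has constant intersection complex and Euler obstruction $0$, so $\Lambda_{\Theta'}$ occurs in $\CC(\IC_\Theta)$ with multiplicity one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(2)]
Let $L$ be a $\Theta$-characteristic and $h=h^0(L)$. By Lemma \ref{lem:two} and Proposition \ref{prop:mult}, it remains to find the multiplicity of $\Lambda_L$ when $h\geq2$.

A $\Theta$-characteristic with two independent sections has a noninjective Petri map, so by Gieseker's theorem \cite{Gie} a general curve has none. Deform $(X,L)$ in a one-parameter family $(X_u,L_u)$ such that $X_u$ has this property for small $u\neq0$. Embed the corresponding family of moduli spaces in $P$. For $u\neq0$ no point is critical, and the congruences of Lemma \ref{lem:two} are equalities.

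The spaces $N_u$ form a smooth proper family, so the nearby cycle complex of $\cK_u=\IC_{\Theta_u}\oplus\IC_{\Theta'_u}$ is $\cK$. Both summands have nonzero nearby cycles, and $\cK$ has just two simple summands. Comparing supports, we see that $\IC_{\Theta_u}$ specializes to $\IC_\Theta$.

The characteristic cycle of a nearby cycle complex is the limit of the characteristic cycles (\cite{Gi}, \cite{Sa}). Let $m_1$ and $m_2$ be the multiplicities of $\Lambda_L$ in the limits of $\Lambda_{\Theta_u}$ and $\Lambda_{\Theta'_u}$. The multiplicity we want is $m_1+m_2$, and Proposition \ref{prop:mult} gives
\[
m_1+2m_2=e_2(h,h).
\]
So it suffices to prove that $m_1=e'(h)$.

We carry out the constructions of \ref{ss:local} and \ref{ss:roots} with $u$ as an additional invariant coordinate. Fix a symplectic form $\varepsilon$ on $V$, so that $s$ and $t$ both lie in $H\otimes V$. As in \cite{Mu}, for a sufficiently positive divisor $D$ the space $H^0(\cE_x)$ is the intersection of the two Lagrangian subspaces $H^0(\cE_x(D))$ and $H^0(\cE_x/\cE_x(-D))$ of $H^0(\cE_x(D)/\cE_x(-D))$. Write one as a graph over the other, $SL(V)$-equivariantly, and split off the nondegenerate part. This shows that $A_u(x)$ can be chosen to be a symmetric form on $H\otimes V$.

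The function $w_u$ is then invariant under the exchange of $s$ and $t$. This exchange acts on $Y\subset H\otimes H$ by $z\mapsto-z^{\mathrm t}$, with fixed locus $Y'$. If $s_1$ and $s_2$ are independent, $z$ is skew exactly when $t$ is a multiple of $s$.

Take $f$ as in \ref{ss:roots}, take a small $u\neq0$, and add to $f$ a small general linear function. The graph of $df$ then meets $C(\phi_u)$ only at general points of $\Lambda_{\Theta_u}$ and $\Lambda_{\Theta'_u}$, and it does so transversally. The number of these points near $y$ which lie on $\Lambda_{\Theta_u}$ is $m_1$. They correspond to nondegenerate critical points of $f\circ\phi_u$ at which $t$ is a nonzero multiple of $s$. At the points on $\Lambda_{\Theta'_u}$ the section $t$ is not a multiple of $s$, since the covectors $\mu(s\otimes s)$ form only a surface in the three-dimensional conormal space.

By properness all these critical points are close to $\Gamma$. As in Step 3, they correspond to the critical points of $w_u\circ\rho$ close to $\Gamma$, and nondegeneracy is preserved. For a function invariant under an involution of a manifold, a fixed point is critical if and only if it is critical on the fixed locus, and it is nondegenerate on the fixed locus if it is so on the manifold. Hence $w_u$ has exactly $m_1$ critical points on $Y'\setminus\{0\}$ near $0$, all of them nondegenerate.

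Finally consider the point $z=0$. The $SL(V)$-invariant form $A_u(0)$ equals $a_u\otimes\varepsilon$, where $a_u$ is a skew form on $H$ with kernel $H^0(L_u)$. So $a_u$ has corank at most one. Up to a nonzero factor, $a_u$ is the differential at $0$ of the restriction of $w_u$ to $\bigwedge^2H$. But every covector in $\Lambda_{Y'}$ has corank at least two, because a form conormal to $Y'$ at $s_1\wedge s_2$ has $s_1$ and $s_2$ in its kernel. So the graph of the differential does not meet $\Lambda_{Y'}$ over $0$.

By conservation of number, $m_1$ is the intersection number at the origin of $\Lambda_{Y'}$ with the graph of $d(w|_{\bigwedge^2H})$. By Lemma \ref{lem:bertini} this is the degree $e'(h)$ of $\Lambda_{Y'}$.
\end{proof}

\end{document}
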